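\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Qq}{\mathfrak{Q}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
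\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Artin--Schreier Root Stacks in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify, in every dimension, the regular orbifolds in characteristic $p>0$ whose coarse space is regular and whose nontrivial stabilizers have order $p$. Each is globally the Artin--Schreier root stack of a unique triple on its coarse space, and an explicit local condition singles out the triples that occur. This extends Kobin's structure theorem for stacky curves. As an application, we list all such orbifolds with coarse space $\P^n$ for $n\geq 3$. We also show that, for every $p$-group of order greater than $p$, the corresponding description by towers of regular root stacks fails.
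\end{abstract}


\section{Introduction}
\label{sec:intro}

Over the complex numbers, an orbifold with smooth coarse space whose nontrivial stabilizers have prime order $\ell$ is the $\ell$th root stack along a smooth divisor, and every smooth divisor occurs (cf.~\cite{gs}). This classification is global and holds in any dimension.

For stabilizers of order $p$ in characteristic $p$, Kobin \cite{kob} introduced Artin--Schreier root stacks to take the place of ordinary roots. His main results \cite[Thms.~6.16 and 6.18]{kob} say that a stacky curve is such a root stack near a point of order $p$, and that it is a fibre product of global ones if all stacky points have order $p$ and the coarse space is $\P^1$. The sequel \cite{kob2} treats cyclic stabilizers of order $p^n$, again for curves, and leaves higher dimensions open.

An Artin--Schreier root stack is defined by normalizing an equation $y^p-y=F$. In dimension one the normalization is automatically regular. In higher dimension it may or may not be, and the branch divisor does not decide the matter. For instance, the normalization of the $(t,v)$-plane in
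$$
y^p-y=\frac{v}{t^{p-1}}
$$
is singular, although it is branched along a line. For $p\geq 5$, its normalization in
$$
y^p-y=\frac{t^3-3tv^p}{(t^2-v^p)^p}
$$
is smooth, although it is branched along a cusp. Our first result determines exactly which equations give a regular cover.

Let $A$ be a strictly henselian regular local ring of characteristic $p$, with maximal ideal $\m$ and residue field $k$. Every $\Zp$-extension of $\Frac A$ has an equation $y^p-y=g/h^p$, with $g,h\in A$, which is {\it reduced}: $h$ is minimal for divisibility, and the residue $\bar g$ is either zero or not a $p$th power (Section~\ref{sec:local}). Write $\rad(h)$ for the product of the distinct prime factors of $h$. We call $(h,g)$ {\it nondegenerate} if either $\bar g\notin k^p$, or $g\in\m$ and there are $a_j\in A$ and $t\in A\smallsetminus(A^p+\m^2)$ such that
$$
g=\sum_{j=0}^{p-1}a_j^pt^j\qquad\text{and}\qquad \sum_{j=1}^{p-1}ja_j^pt^{j-1}\ \text{ divides }\ \rad(h)^{p-2}.
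$$

\begin{thm}[Theorem~\ref{thm:local}]
\label{thm:1}
The normalization of $A$ in the extension with reduced equation $y^p-y=g/h^p$ is regular if and only if $(h,g)$ is nondegenerate. If $A$ is finite over $A^p$, for instance if it comes from a variety over a perfect field, this holds if and only if the ideal generated by the partial derivatives of $g$ is principal and contains $\rad(h)^{p-2}$.
\end{thm}

In the nondegenerate case we also give equations for the normalization (Proposition~\ref{prop:equations}).

Now let $X$ be a connected regular noetherian scheme over $\F_p$. By a {\it $p$-orbifold} over $X$ we mean a normal Deligne--Mumford stack, separated and of finite type over its coarse space $X$, with trivial generic stabilizer and all nontrivial stabilizers of order $p$. Put $\wp(a)=a^p-a$. An {\it Artin--Schreier triple} $(H,\Lambda,f)$ consists of an effective divisor $H$ on $X$, an \'etale sheaf $\Lambda$ on $H$ locally isomorphic to $\Zp$, and a homomorphism of \'etale sheaves
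$$
f:\Lambda\longrightarrow \orb_X(pH)/\wp(\orb_X(H)).
$$
It has a root stack $\wp^{-1}((H,\Lambda,f)/X)$. The triple is {\it nondegenerate} if, at every geometric point of $H$, the map $f$ sends a generator of $\Lambda$ to the class of $g/h^p$, where $h$ is an equation for $H$ and $(h,g)$ is nondegenerate.

\begin{thm}[Theorem~\ref{thm:global}]
\label{thm:2}
The assignment $(H,\Lambda,f)\mapsto\wp^{-1}((H,\Lambda,f)/X)$ is a bijection from isomorphism classes of nondegenerate Artin--Schreier triples on $X$ to isomorphism classes of regular $p$-orbifolds over $X$.
\end{thm}

There is no restriction on the dimension of $X$, on its residue fields, or on the singularities of the stacky locus. For a curve over an algebraically closed field, a nondegenerate triple is locally one of Kobin's triples (Example~\ref{ex:curves}). Over projective space the classification takes the following form.

\begin{thm}[Theorem~\ref{thm:Pn} and Example~\ref{ex:P2}]
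\label{thm:3}
Let $k$ be algebraically closed of characteristic $p$, and suppose $n\geq3$ or $n=p=2$. The regular $p$-orbifolds over $\P^n_k$, other than $\P^n_k$ itself, are exactly the quotients $[Y/(\Zp)]$ where $Y$ is a smooth hypersurface
$$
w^p-h^{p-1}w=g
$$
in the total space of $\orb(d)$, with $h\neq0$ and $g$ forms of degrees $d\geq1$ and $pd$, and the action is $w\mapsto w+h$. For $n=2$ and $p$ odd, there are regular $p$-orbifolds which are not quotients by $\Zp$ even Zariski-locally.
\end{thm}

One might hope to reach all $p$-group stabilizers by iterating the construction in Theorem~\ref{thm:2}. This fails for every group of order greater than $p$, including the cyclic groups.

\begin{thm}[Theorem~\ref{thm:pgroups}]
\label{thm:4}
Let $P$ be a group of order $p^r$ with $r\geq2$. There is a regular $r$-dimensional stack $[\Spec B/P]$, with trivial generic stabilizer, stabilizer $P$ at its closed point and regular coarse space $X$, whose coarse map factors through no regular $p$-orbifold other than $X$.
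\end{thm}

Section~\ref{sec:orbifolds} describes $p$-orbifolds by their local Artin--Schreier classes. The main work is in Section~\ref{sec:local}, where we prove Theorem~\ref{thm:1}. Theorems~\ref{thm:2}, \ref{thm:3} and~\ref{thm:4} are proved in Sections~\ref{sec:roots}, \ref{sec:Pn} and~\ref{sec:pgroups}, and Section~\ref{sec:future} records what remains open.


\section{Connections to Other Works}

Ordinary root stacks are due to Cadman \cite{cad} and Abramovich--Graber--Vistoli \cite{agv}. Kobin's wild version builds on ideas of Rydh and Kresch. In particular, the idea of using a section defined only on a thickening of the divisor appears in \cite[Rem.~6.10]{kob}, and our triples are modeled on it. Global wild root structures on modular curves are found in \cite{kzb}, and lifts of group actions to Artin--Schreier root stacks are studied in \cite{cm}. The description of a normal orbifold by local field extensions in Section~\ref{sec:orbifolds} is formal, and parallels the branch data of Kumar--Parameswaran \cite{kp}. The new content of Theorem~\ref{thm:2} is the determination of the regular ones.

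Kir\'aly and L\"utkebohmert \cite{kl} study the opposite question, namely when the quotient of a regular local ring by $\Zp$ is regular; see also \cite{wew} and \cite{tot}. They prove this when the fixed scheme is a Cartier divisor, conjecture the converse, and prove the converse for $p\leq3$. We need the converse for strictly henselian rings of characteristic $p$ as an auxiliary step, and include a proof (Lemma~\ref{lem:monogenic}).

Theorem~\ref{thm:1} is a separable counterpart of the theorem of Kimura--Niitsuma \cite{kn}, by which a regular purely inseparable extension of degree $p$ of a regular local ring is obtained by adjoining a $p$th root. Its differential condition is close in spirit to the nonvanishing conditions on refined Swan conductors and characteristic forms used by Kato, Saito and Yatagawa \cite{kato,sai,yat}, whose global versions are formulated along a normal crossings divisor. We borrow the word ``nondegenerate'' from \cite{sai}. Exact differential forms also govern deformations of Artin--Schreier covers of curves \cite{dang}. The hypersurfaces in Theorem~\ref{thm:3} are the coverings ``of simple type'' studied for surfaces by Takeda \cite{tak}.


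\section{Wild Orbifolds}
\label{sec:orbifolds}

Throughout, $X$ is a connected regular noetherian scheme over $\F_p$, with function field $K(X)$. Sheaves and cohomology are taken in the \'etale topology. For a geometric point $x$ of $X$, let $A_x$ be the strictly henselian local ring and $K_x$ its fraction field.

\begin{defn}
A {\bf $p$-orbifold} over $X$ is a normal Deligne--Mumford stack $\X$ with a separated morphism of finite type $\pi:\X\to X$, such that $\pi$ is a coarse moduli map, $\pi$ is an isomorphism over a dense open subset, and every geometric stabilizer has order $1$ or $p$. Morphisms of $p$-orbifolds are taken over $X$.
\end{defn}

Let $U\to X$ be \'etale with $U$ connected, and let $\alpha=[F]\in K(U)/\wp(K(U))$. Let $V_\alpha$ be the normalization of $U$ in $K(U)[y]/(y^p-y-F)$. It is finite over $U$, and its formation commutes with \'etale base change. The stack
$$
\X_\alpha=[V_\alpha/(\Zp)]
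$$
is a $p$-orbifold over $U$, and $\X_0=U$. Conversely, by \cite[11.3.1]{ols}, a $p$-orbifold is \'etale-locally on $X$ the quotient of a finite $U$-scheme $V$ by a group of order $1$ or $p$. Since $V$ is normal and generically a torsor, every $p$-orbifold is \'etale-locally of the form $\X_\alpha$.

\begin{lem}
\label{lem:rigid}
Two morphisms $\X'\to\X$ of $p$-orbifolds over $X$ are related by a unique $2$-isomorphism over $X$. Consequently, $p$-orbifolds that are \'etale-locally isomorphic are isomorphic, and $p$-orbifolds given on an \'etale cover of $X$ descend to $X$ as soon as they are locally isomorphic on overlaps.
\end{lem}

\begin{proof}
Let $T\to\X'$ be \'etale, with $T$ a scheme. The scheme of isomorphisms over $X$ between the two maps $T\to\X$ is finite over $T$, and maps isomorphically to $T$ over a dense open subset. As $T$ is normal, it has exactly one section. These sections descend by uniqueness, which proves the first claim. It follows that local isomorphisms glue, and that all cocycle conditions for descent of stacks hold automatically. Such descent data are effective \cite[Ch.~II]{gir}, and being a $p$-orbifold is \'etale-local on $X$.
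\end{proof}

Let $\K$ be the sheaf of rational functions on $X$ and set $\AS=\K/\wp(\K)$, so that $\AS_x=K_x/\wp(K_x)$. If $j$ is the inclusion of the generic point, then $j_*(\Zp)=\Zp$ and $R^1j_*(\Zp)=\AS$. The Leray spectral sequence gives an exact sequence
\begin{equation}
\label{eq:leray}
H^1(X,\Zp)\to K(X)/\wp(K(X))\to H^0(X,\AS)\to H^2(X,\Zp).
\end{equation}

\begin{prop}
\label{prop:subsheaf}
Isomorphism classes of $p$-orbifolds over $X$ correspond bijectively to subgroup sheaves of $\AS$ that are locally generated by one section. Locally, $\X_\alpha$ corresponds to the subsheaf generated by $\alpha$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rigid}, it suffices to show that $\X_\alpha$ and $\X_\beta$ are isomorphic near $x$ if and only if $\F_p\alpha_x=\F_p\beta_x$. If $\alpha_x=c\beta_x$ with $c\in\F_p^\times$, the same equality holds on an \'etale neighborhood, where the two covers differ by an automorphism of $\Zp$. Conversely, the strictly henselian local ring of $\X_\alpha$ above $x$ is the normalization of $A_x$ in the field obtained by adjoining a root of $y^p-y=F$ to $K_x$. By Artin--Schreier theory, this extension determines $\F_p\alpha_x$.
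\end{proof}


\section{Regular Artin--Schreier Covers}
\label{sec:local}

In this section, $(A,\m,k)$ is a strictly henselian regular local ring of characteristic $p$ with fraction field $K$. For a prime element $q$, we write $A_q$ for the localization at the ideal $(q)$ and $v_q$ for its valuation. For a polynomial $W$, define $W^{[j]}$ by $W(Z+E)=\sum_jW^{[j]}(Z)E^j$.

Given a nonzero class $\alpha=[F]\in K/\wp(K)$, let $L=K(y)$ with $y^p-y=F$, and let $\sigma$ be the automorphism $y\mapsto y+1$. Let $B$ be the integral closure of $A$ in $L$. It is a henselian local ring, finite over $A$, and $\sigma$ acts trivially on its residue field because $k$ is separably closed. Put $\delta=\sigma-1$, and let $I\subseteq\m_B$ be the ideal generated by $\delta(B)$. This is the ideal of the fixed scheme, so it is $\sigma$-stable and does not change if $\sigma$ is replaced by another generator.

\subsection{Reduced Equations}

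A {\it presentation} of $\alpha$ is a pair $(h,g)$ of elements of $A$ with $h\neq0$ and $\alpha=[g/h^p]$.

\begin{lem}
\label{lem:polar}
The presentations of $\alpha$ are the pairs
$$
h=\delta w,\qquad g=w^p-h^{p-1}w,
$$
where $w\in B$ and $\delta w\in A\smallsetminus\{0\}$. The ideal $\h(\alpha)=\delta(B)\cap A$ is nonzero, proper and principal.
\end{lem}

\begin{proof}
Given a presentation, we may change $y$ by an element of $K$ so that $\wp(y)=g/h^p$. Then $w=hy$ satisfies the displayed equations, so it lies in $B$. Conversely, if $\delta w=h\in A\smallsetminus\{0\}$, then $w/h-y\in K$, so $\wp(w/h)$ represents $\alpha$. Thus $\h(\alpha)\neq0$, and it is proper because $\wp(A)=A$.

The $A$-module $B$ is reflexive, and $A$ is a direct summand of it by Hochster's direct summand theorem for regular rings containing a field \cite{hoc}. Hence $B/A$ is reflexive, and so is the kernel of $\delta:B/A\to B/A$. The map $\delta$ identifies this kernel with $\h(\alpha)$. A reflexive ideal in a factorial domain is principal.
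\end{proof}

We call $\h(\alpha)$ the {\it polar ideal} of $\alpha$, and set $\h(0)=A$. It depends only on $\F_p\alpha$. A presentation $(h,g)$ of $\alpha\neq0$ is {\it reduced} if $h$ generates $\h(\alpha)$ and either $g\in\m$ or $\bar g\notin k^p$. Reduced presentations exist: if $\bar g=\bar a^p$, replace $g$ by $g-a^p+h^{p-1}a$.

Call $t\in A$ a {\it coordinate} if $t\notin A^p+\m^2$. Equivalently, the local ring $A[Z]/(Z^p-t)$ is regular. Indeed, if $\bar t\notin k^p$ its closed fibre is a field, and if $t=a^p+\mu$ with $\mu\in\m$, its equation $(Z-a)^p-\mu$ has nonzero linear part exactly when $\mu\notin\m^2$.

\begin{defn}
\label{defn:nondeg}
A pair $(h,g)$ with $0\neq h\in\m$ and $g\in A$ is {\bf nondegenerate} if either $\bar g\notin k^p$, or $g\in\m$ and there are a coordinate $t$ and a polynomial $G(T)=\sum_{j=0}^{p-1}a_j^pT^j$, with $a_j\in A$, such that $g=G(t)$ and $G'(t)$ divides $\rad(h)^{p-2}$.
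\end{defn}

Given such a $G$, we write $W(Z)=\sum a_jZ^j$. Then $G^{[j]}(Z^p)=W^{[j]}(Z)^p$ for all $j\geq0$. The following estimate will be applied to both separable and inseparable extensions.

\begin{lem}
\label{lem:dvr}
Let $R\subset S=R[z]$ be discrete valuation rings of characteristic $p$, with $S$ free of rank $p$ over $R$, and let $v$ be the normalized valuation of $S$. Let $W\in R[Z]$ have degree less than $p$ and nonconstant reduction $\overline W$ modulo $\m_R$. Then there is an integer $1\leq r\leq p-1$ such that
$$
v(W'(z))=r-1\qquad\text{and}\qquad v(W^{[j]}(z))\geq r-j\quad\text{for all }j\geq1.
$$
If the ramification index is $1$, then $r=1$.
\end{lem}

\begin{proof}
Let $\kappa=R/\m_R$. If the ramification index is $1$, then $\bar z$ has degree $p$ over $\kappa$, so it is not a root of the nonzero polynomial $\overline W{}'$. Otherwise the index is $p$, we have $S/\m_RS=\kappa[Z]/(Z-\bar a)^p$ for some $a\in R$, and $z-a$ is a uniformizer. Let $r$ be the order of vanishing of $\overline W-\overline W(\bar a)$ at $\bar a$. Then $\overline W{}'$ vanishes there to order exactly $r-1$, and $\overline W{}^{[j]}$ to order at least $r-j$. The claim follows because elements of $\m_RS$ have valuation at least $p$.
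\end{proof}

\subsection{Equations for the Normalization}

\begin{prop}
\label{prop:equations}
Let $(h,g)$ be nondegenerate and put $\alpha=[g/h^p]$. Then $\alpha\neq0$, the presentation $(h,g)$ is reduced, and $B$ is regular.

If $\bar g\notin k^p$, then $B=A[w]/(w^p-h^{p-1}w-g)$. If $g=G(t)\in\m$ as in Definition~\ref{defn:nondeg}, set
$$
\tau=\frac{h^{p-1}}{G'(t)},\qquad Q(E)=\frac{G(t+\tau E)-G(t)}{h^{p-1}}.
$$
Then $Q\in A[E]$, and
$$
B\cong A[Z,E]_\n\big/\big(Z^p-t-\tau E,\ Q(E)-W(Z)\big),
$$
where $\n$ is the maximal ideal containing $\m$, $E$ and $Z^p-t$.
\end{prop}

\begin{proof}
Suppose first that $g=G(t)\in\m$, and put $\gamma=G'(t)$. As $\gamma$ divides $h^{p-2}$, we have $\tau\in hA$. No prime $q$ divides all of $a_1,\ldots,a_{p-1}$, since otherwise $q^p$ would divide $\gamma$.

For $j\geq1$, the coefficient of $E^j$ in $Q$ is $G^{[j]}(t)\tau^{j-1}/\gamma$. To see that it lies in $A$, we need only consider primes $q$ dividing $\gamma$. Since $t$ is a coordinate, $A_q[t^{1/p}]$ is a discrete valuation ring. Apply Lemma~\ref{lem:dvr} to it, with $z=t^{1/p}$. We have $r>1$ because $W'(z)^p=\gamma$, so the ramification index is $p$. Taking $p$th powers gives
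$$
v_q(\gamma)=r-1,\qquad v_q(G^{[j]}(t))\geq r-j.
$$
Since $v_q(\tau)\geq1$, the coefficient is integral at $q$. Thus $Q\in E+E^2A[E]$.

Let $C$ be the local ring displayed in the statement, and write $\n=(\n_0,E)$ with $\n_0\subset A[Z]$. We have $W(Z)\in\n_0$, since $W(Z)^p\equiv g\pmod{Z^p-t}$. Modulo $\n^2$, the two equations are $Z^p-t$ and $E-W(Z)$. They are linearly independent, because $Z^p-t\notin\n_0^2$. So $C$ is regular, of the same dimension as $A$.

Since $Q'(0)=1$, the ring $C/\m C$ is a local \'etale algebra over the artinian ring $k[Z]/(Z^p-\bar t)$ with the same residue field. The two rings are therefore equal. In particular $C$ is the local ring of a finite type $A$-scheme at a quasi-finite point over $\m$. As $A$ is henselian, $C$ is finite over $A$. Being regular of the same dimension, it is free, and $1,z,\ldots,z^{p-1}$ is a basis, where $z$ is the image of $Z$. If $\epsilon$ is the image of $E$ and $w=W(z)$, then
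$$
w^p=G(z^p)=G(t+\tau\epsilon)=g+h^{p-1}Q(\epsilon)=g+h^{p-1}w.
$$
The class of $w$ in the free module $C/A$ has coordinates $a_1,\ldots,a_{p-1}$, so it is divisible by no prime of $A$.

If instead $\bar g\notin k^p$, put $C=A[w]/(w^p-h^{p-1}w-g)$. Its closed fibre is a field, so $C$ is regular. Again the class of $w$ in the free module $C/A$ is divisible by no prime.

In both cases, $\Frac C$ is a field of degree $p$ over $K$ generated by the root $w/h$ of $y^p-y=g/h^p$. Hence $\alpha\neq0$ and $C=B$. The kernel of $\delta$ on $B/A$ has rank one and contains the indivisible element $w$, so it is generated by $w$. Therefore $\h(\alpha)=(h)$.
\end{proof}

\subsection{The Regularity Criterion}

For the converse, we begin in codimension one. Let $\Qq$ be a height one prime of $B$ over $(q)$, with valuation $v_\Qq$, and put $B_q=B\otimes_AA_q$. There are three cases.
\begin{enumerate}[\quad (i)]
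\item $I\not\subseteq\Qq$. Then $B_q$ is a $\Zp$-torsor over $A_q$. It contains an element $y'$ with $\delta y'=1$, so clearing denominators shows that $\h(\alpha)\not\subseteq(q)$.
\item $I\subseteq\Qq$ and the ramification index is $1$. Then $B_q$ is a discrete valuation ring, generated over $A_q$ by a lift of a generator of the residue extension.
\item $I\subseteq\Qq$ and the ramification index is $p$. Then $B_q$ is a discrete valuation ring, generated over $A_q$ by a uniformizer. Since $\sigma$ acts on its cotangent line by a $p$th root of unity, hence trivially, $v_\Qq(I)\geq2$.
\end{enumerate}
In cases (ii) and (iii), if $B_q=A_q[z]$, then each $\sigma^iz-z$ with $0<i<p$ generates $IB_q$. Their product generates the different \cite[Ch.~III, \S6]{ser}. So in all three cases the different of $B_q/A_q$ is $I^{p-1}B_q$.

We will use the following result of Kir\'aly and L\"utkebohmert \cite[Thm.~2 and its proof]{kl}, valid for an automorphism of order $p$ of any normal local ring:
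\begin{equation}
\label{eq:KL}
\text{if $\delta z$ generates $I$, then $1,z,\ldots,z^{p-1}$ is an $A$-basis of $B$.}
\end{equation}

\begin{lem}
\label{lem:monogenic}
If $B$ is regular, then $B=A[z]$ for some $z$.
\end{lem}

\begin{proof}
The $A$-module $B$ is free of rank $p$. If the residue extension is nontrivial, then $B/\m B$ is a field of degree $p$ over $k$, and Nakayama's lemma applies. Otherwise $B$ has a basis $1,b_1,\ldots,b_{p-1}$ with all $b_i\in\m_B$.

As $B$ is factorial, we can write $I=\varphi J$, where $J$ lies in no height one prime. Let $\nu$ be the $\m_B$-adic order valuation of $L$, which is $\sigma$-invariant. Put $s=\nu(I)=\nu(\varphi)+\nu(J)$, where the value of an ideal is the least value of its elements. The rule $\delta(bb')=\delta(b)\sigma(b')+b\,\delta(b')$ gives $\delta(\m_B^j)\subseteq\m_B^{j-1}I$ for $j\geq1$. Hence
$$
\nu(\delta b)\geq\nu(b)+s-1
$$
for all $b\in B$. The formula $\delta(b/b')=(b'\delta b-b\,\delta b')/(b'\sigma b')$ extends this to all $b\in L$. In characteristic $p$ we have $\Tr_{L/K}=\delta^{p-1}$, so
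$$
\nu(\Tr b)\geq\nu(b)+(p-1)(s-1).
$$

The coordinate function of $b_1$ is a linear map $B\to A$, so it has the form $b\mapsto\Tr(\theta b)$ for some $\theta\in L$. At each height one prime, $\theta$ lies in the inverse different, which is generated by $\varphi^{1-p}$. Thus $\theta\varphi^{p-1}\in B$. Since $\Tr(\theta b_1)=1$ and $\nu(b_1)\geq1$, we get
$$
0\geq 1-(p-1)\nu(\varphi)+(p-1)(s-1)=1+(p-1)(\nu(J)-1).
$$
This forces $\nu(J)=0$, so $I$ is principal. As $B$ is local, $I$ is generated by some $\delta z$, and \eqref{eq:KL} applies.
\end{proof}

If $A$ is finite over $A^p$, then a regular system of parameters together with lifts of a $p$-basis of $k$ forms a $p$-basis $x_1,\ldots,x_N$ of $A$. The partial derivatives $\partial_1,\ldots,\partial_N$ form a basis of the derivations of $A$, so the ideal $\Jac(g)=(\partial_1g,\ldots,\partial_Ng)$ is independent of choices. The exact sequence $0\to\m/\m^2\to\Omega_A\otimes k\to\Omega_k\to0$ shows that $t$ is a coordinate if and only if $\Jac(t)=A$.

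\begin{thm}
\label{thm:local}
Let $(h,g)$ be a reduced presentation of $\alpha\neq0$. The following are equivalent.
\begin{enumerate}[\quad (a)]
\item $B$ is regular.
\item $(h,g)$ is nondegenerate.
\end{enumerate}
If $A$ is finite over $A^p$, they are also equivalent to the following.
\begin{enumerate}[\quad (a)]
\setcounter{enumi}{2}
\item $\Jac(g)$ is principal and contains $\rad(h)^{p-2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:equations} gives (b)$\Rightarrow$(a).

(a)$\Rightarrow$(b). We may assume $g\in\m$. Let $w\in B$ be as in Lemma~\ref{lem:polar}; then $w\in\m_B$. By Lemma~\ref{lem:monogenic}, $B=A[z]$, so $\varphi=\delta z$ generates $I$. Write $w=W(z)$ with $W=\sum_{j<p}a_jZ^j\in A[Z]$, and put $G=\sum a_j^pT^j$. We will correct $z^p$ to an element $t\in A$ with $G(t)=g$.

{\it Step 1: the divisor of $W'(z)$.} No prime $q$ divides all of $a_1,\ldots,a_{p-1}$, for otherwise $h/q=\delta((w-a_0)/q)$ would lie in $\h(\alpha)$. So Lemma~\ref{lem:dvr} applies at each prime $\Qq$ of type (ii) or (iii) and gives an integer $r=r_q$, equal to $1$ in type (ii). Expanding $h=W(z+\varphi)-W(z)$, we find
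$$
c:=h/\varphi=W'(z)+\sum_{j\geq2}W^{[j]}(z)\varphi^{j-1}.
$$
At such a prime, $v_\Qq(W'(z))=r-1$, and every term of the sum has valuation at least $r$. This is clear in type (ii), and in type (iii) the $j$th term has valuation at least $r-j+2(j-1)\geq r$. At primes of type (i), $c$ is a unit. Consequently $1-W'(z)/c$ lies in $B$ and vanishes along every prime factor of $\varphi$. As $\varphi\in\m_B$, it lies in $\m_B$, so $W'(z)/c$ is a unit.

Set $\gamma=\prod q^{r_q-1}$, the product over primes of type (iii), and $\tau=h^{p-1}/\gamma$. Each of these primes divides $h$, because $h\in I$. So $\gamma$ divides $\rad(h)^{p-2}$ and $\tau\in hA$. Comparing valuations gives
\begin{equation}
\label{eq:divisors}
W'(z)^pB=c^pB=\gamma B,\qquad\text{and hence}\qquad \varphi^pB=h\tau B.
\end{equation}

{\it Step 2: construction of $t$.} We have $G(z^p+\tau E)=w^p+h^{p-1}Q_0(E)$, where
$$
Q_0(E)=\sum_{j\geq1}\frac{W^{[j]}(z)^p\,\tau^{j-1}}{\gamma}\,E^j.
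$$
At a prime of type (iii), the $j$th coefficient has valuation at least $p(r-j)+p(j-1)-p(r-1)=0$. At all other primes $\gamma$ is a unit. So $Q_0\in B[E]$, and $Q_0'(0)$ is a unit by \eqref{eq:divisors}. By Hensel's lemma there is a unique $\epsilon\in\m_B$ with $Q_0(\epsilon)=-w$. In other words,
$$
t=z^p+\tau\epsilon
$$
is the unique solution of $G(t)=g$ in the coset $z^p+\tau\m_B$. This coset is $\sigma$-stable, since $\delta(z^p)=\varphi^p\in h\tau B$. As $G$ and $g$ are defined over $A$, uniqueness gives $\sigma t=t$, so $t\in A$. Moreover $G'(t)=\gamma Q_0'(\epsilon)$ is a unit multiple of $\gamma$, so it divides $\rad(h)^{p-2}$.

{\it Step 3: $t$ is a coordinate.} Suppose $t=a^p+\mu$ with $a\in A$ and $\mu\in\m^2$. Then $z_1=z-a$ satisfies $z_1^p=\mu-\tau\epsilon$, so $z_1\in\m_B$. Write $\epsilon=S(z_1)$ with $S\in A[Z]$ of degree less than $p$; then $S(0)\in\m$. We obtain
$$
B=A[z_1]=A[Z]/(Z^p+\tau S(Z)-\mu).
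$$
This equation lies in $(\m,Z)^2$, contradicting the regularity of $B$. This proves (b).

Now assume $A$ is finite over $A^p$. If $\bar g\notin k^p$, then (b) and (c) both hold, so let $g\in\m$. Under (b), $\Jac(g)=G'(t)\Jac(t)=(G'(t))$, which gives (c).

(c)$\Rightarrow$(b). After renumbering, $\partial_1g\neq0$ generates $\Jac(g)$. For $i\geq2$, the derivation
$$
D_i=\partial_i-\frac{\partial_ig}{\partial_1g}\,\partial_1
$$
of $A$ kills $g$, sends $x_i$ to $1$, and kills the other $x_j$ with $j\geq2$. A derivation of $K$ that kills $g,x_2,\ldots,x_N$ is zero. Hence the $D_i$ commute and $D_i^p=0$. Recall that if a derivation $D$ of a ring of characteristic $p$ satisfies $D^p=0$ and $Dx=1$, then the ring is free over $\ker D$ on $1,x,\ldots,x^{p-1}$ \cite[Thm.~27.3]{mat}. Let $A_1\subseteq A$ and $K_1\subseteq K$ be the common kernels of the $D_i$. Applying this fact repeatedly gives $A=A_1[x_2,\ldots,x_N]$ and $[K:K_1]=p^{N-1}$.

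Since $\partial_1x_1=1$, there is $t\in A_1$ with $\partial_1t$ a unit. Then $t$ is a coordinate and $K_1=K^p(t)$. The ring $A^p[t]\cong A[t^{1/p}]$ is regular, hence normal, and $g\in K_1$ is integral over it. So $g=G(t)$ with $G\in A^p[T]$ of degree less than $p$. Finally, $(G'(t))=\Jac(g)$ contains $\rad(h)^{p-2}$.
\end{proof}

\begin{ex}
Let $A$ be the henselization of $k[t,v]$ at the origin, with $k$ algebraically closed.
\begin{enumerate}[\quad (1)]
\item The pair $(h,t)$ is nondegenerate for every nonzero $h\in\m$. So the branch curve of a regular cover can have arbitrary singularities.
\item The pair $(t,tv)$ gives the first equation in the introduction. The hypersurface $w^p=t(v+t^{p-2}w)$ is a normal domain, so it is $B$, and it is singular. Accordingly, $\Jac(tv)=(t,v)$ is not principal.
\item For $p\geq5$, let $h=t^2-v^p$ and $G(T)=T^3-3v^pT$. Then $G'(t)=3h$, so $(h,G(t))$ is nondegenerate. This is the second equation in the introduction.
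\end{enumerate}
\end{ex}


\section{Artin--Schreier Root Stacks}
\label{sec:roots}

We return to the scheme $X$. For an effective Cartier divisor $H$, possibly empty, put
$$
\AS_H=\orb_X(pH)/\wp(\orb_X(H)).
$$
This sheaf is supported on $H$, because $\wp$ is surjective on $\orb_X$. It is a subsheaf of $\AS$: if $a\in K_x$ and $h^p\wp(a)\in A_x$, then $ha$ is integral over $A_x$ and so lies in $A_x$. We regard sheaves on $H$ as sheaves on $X$ by pushforward.

\begin{defn}
An {\bf Artin--Schreier triple} $(H,\Lambda,f)$ on $X$ consists of an effective Cartier divisor $H$, a sheaf $\Lambda$ on $H$ locally isomorphic to $\Zp$, and a homomorphism $f:\Lambda\to\AS_H$. Two triples are isomorphic if they have the same divisor and there is an isomorphism of their sheaves compatible with the maps to $\AS_H$.

The {\bf root stack} $\wp^{-1}((H,\Lambda,f)/X)$ is the $p$-orbifold attached by Proposition~\ref{prop:subsheaf} to $f(\Lambda)\subseteq\AS$.
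\end{defn}

Concretely, suppose that on an \'etale open $U$ the divisor $H$ has equation $h$ and $f$ sends a generator of $\Lambda$ to $[g/h^p]$. Over $U$, the root stack is the quotient by $\Zp$ of the normalization of $w^p-h^{p-1}w=g$.

\begin{defn}
A triple is {\bf minimal} if, for each geometric point $x$ of $H$ and each generator $\lambda$ of $\Lambda_x$, the polar ideal $\h(f(\lambda))$ is the ideal of $H$ in $A_x$. It is {\bf nondegenerate} if each such $f(\lambda)$ has a nondegenerate presentation $(h,g)$ with $h$ an equation for $H$.
\end{defn}

Both conditions can be checked on one generator, since multiplying $g$ by an element of $\F_p^\times$ preserves them. Nondegenerate triples are minimal by Proposition~\ref{prop:equations}.

\begin{thm}
\label{thm:global}
Every $p$-orbifold $\X$ over $X$ is the root stack of a minimal triple, which is unique up to isomorphism. The stack $\X$ is regular if and only if this triple is nondegenerate. In particular, isomorphism classes of regular $p$-orbifolds over $X$ correspond bijectively to isomorphism classes of nondegenerate triples.
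\end{thm}

\begin{proof}
Let $\Lambda\subseteq\AS$ be the subsheaf attached to $\X$. On an \'etale open $U$ where $\X$ is $\X_\alpha$, consider the coherent ideal $\delta(\orb_{V_\alpha})\cap\orb_U$. Its formation commutes with the flat base change to $A_x$, where it becomes $\h(\alpha_x)$. This includes the case $\alpha_x=0$, in which the cover splits and the ideal is $A_x$. By Lemma~\ref{lem:polar} the ideal is invertible. Its stalks depend only on $\Lambda$, so it descends to the ideal of an effective Cartier divisor $H$ on $X$.

Again by Lemma~\ref{lem:polar}, $x$ lies on $H$ exactly when $\alpha_x\neq0$, and $\Lambda\subseteq\AS_H$. So $\Lambda$ is supported on $H$ and is locally generated there by a nowhere zero section. That is, it is locally isomorphic to $\Zp$ on $H$. With $f$ the inclusion, $(H,\Lambda,f)$ is a minimal triple with root stack $\X$.

For any minimal triple, $f$ is injective since $\h(0)=A_x$, and the image of $f$ determines $H$. So uniqueness follows from Proposition~\ref{prop:subsheaf}.

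Away from $H$, the stack $\X$ is isomorphic to $X$. Above a geometric point $x$ of $H$, its strictly henselian local ring is the ring $B$ of Section~\ref{sec:local} attached to $A_x$ and $\alpha_x$. By Theorem~\ref{thm:local} and Proposition~\ref{prop:equations}, these rings are all regular exactly when the triple is nondegenerate.
\end{proof}

\begin{rem}
\label{rem:closed}
It is enough to check nondegeneracy above the closed points of $H$. Indeed, the root stack is then regular at its closed points, hence everywhere. The divisor of its minimal triple agrees with $H$ at all closed points, hence equals $H$. So $f$ is injective and the given triple is the minimal one.
\end{rem}

\begin{cor}
\label{cor:quotient}
If $\Lambda$ is constant and $H^2(X,\Zp)=0$, then $\wp^{-1}((H,\Lambda,f)/X)\cong[Y/(\Zp)]$, where $Y$ is the normalization of $X$ in an equation $y^p-y=F$ with $F\in K(X)$.
\end{cor}

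\begin{proof}
By \eqref{eq:leray}, the image under $f$ of a generator of $\Lambda$ comes from $K(X)$.
\end{proof}

By the Artin--Schreier sequence, $H^2(X,\Zp)$ vanishes if $X$ is affine, or is a curve or a projective space over an algebraically closed field.

\begin{ex}
\label{ex:curves}
Let $X$ be a curve over an algebraically closed field and $x$ a closed point. By Theorem~\ref{thm:local}(c), a reduced presentation at $x$ has $r=v_x(g)$ between $1$ and $p-1$. If $n=v_x(h)$, then $g/h^p$ has a pole of order $m=pn-r$, which is prime to $p$. Choose a rational function $F$ with the same principal part at $x$, and let $s$ be the canonical section of $\orb(x)$. Near $x$, our root stack is Kobin's $\wp_m^{-1}((\orb(x),s,Fs^m)/X)$; see \cite[Ex.~6.12]{kob}. This recovers his local theorem over such fields.

Here $\Lambda$ is always constant. So by Corollary~\ref{cor:quotient}, one global equation suffices for a coarse space of any genus; compare Harbater's work on $p$-covers \cite{harb}. The function in that equation may have poles that can be removed or lowered locally modulo $\wp$. This is why the obstruction on an elliptic curve in \cite[Ex.~6.21]{kob}, which concerns a function with a single simple pole, does not arise.
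\end{ex}

\begin{rem}
The triple also determines the canonical divisor. For regular $\X$, let $\D\subset\X$ be the Cartier divisor locally defined by $\varphi$. By \eqref{eq:divisors}, the elements $\gamma$ define a divisor $\Gamma$ on $X$, and the different is $(p-1)\D$. So for a smooth variety $X$ over a perfect field,
$$
K_\X=\pi^*K_X+(p-1)\D,\qquad p\D=\pi^*(pH-\Gamma).
$$
On a curve, $pH-\Gamma$ has multiplicity $pn-(r-1)=m+1$, in agreement with \cite[Prop.~7.1]{kob}.
\end{rem}


\section{Orbifolds over Projective Space}
\label{sec:Pn}

Let $k$ be algebraically closed of characteristic $p$. For forms $h\neq0$ and $g$ on $\P^n$ of degrees $d\geq1$ and $pd$, let $Y_{h,g}$ be the hypersurface $w^p-h^{p-1}w=g$ in the total space of $\orb(d)$, with $\Zp$ acting by $w\mapsto w+h$.

\begin{thm}
\label{thm:Pn}
Suppose $n\geq3$ or $n=p=2$. The regular $p$-orbifolds over $\P^n$, other than $\P^n$, are exactly the stacks $[Y_{h,g}/(\Zp)]$ with $Y_{h,g}$ smooth. Two such pairs $(h,g)$ and $(h',g')$ give isomorphic orbifolds over $\P^n$ if and only if $h'\in k^\times h$ and
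$$
g'/h'^{\,p}=c\,g/h^p+\wp(a/h)
$$
for some $c\in\F_p^\times$ and some form $a$ of degree $d$.
\end{thm}

\begin{proof}
If $Y_{h,g}$ is smooth, its quotient is a regular $p$-orbifold. The ideal $I$ is generated by $h=\delta w$, so the divisor of the minimal triple is $\{h=0\}$.

Conversely, let $\X$ have nondegenerate triple $(H,\Lambda,f)$, where $H$ is defined by a form $h$ of degree $d\geq1$. The sheaf $\Lambda$ is constant. For $p=2$ this is clear, and for $n\geq3$ every hypersurface in $\P^n$ is simply connected \cite[XII, Cor.~3.5]{sga2}. By Corollary~\ref{cor:quotient}, $\X=[Y/(\Zp)]$ for a finite cover $\rho:Y\to\P^n$ with $Y$ smooth. By the construction of $H$, there is an exact sequence
$$
0\to\orb\to\ker\big(\delta^2:\rho_*\orb_Y\to\rho_*\orb_Y\big)\xrightarrow{\ \delta\ }\orb(-H)\to0.
$$
It splits, because $H^1(\P^n,\orb(d))=0$. So there is $w\in H^0(Y,\rho^*\orb(d))$ with $\delta w=h$, and $g=w^p-h^{p-1}w$ is a form of degree $pd$.

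The fixed scheme $D\subset Y$ is a Cartier divisor by Lemma~\ref{lem:monogenic}. We claim that no component $D_1$ of $D$ has ramification index $p$. Suppose otherwise. The map $\delta$ induces a derivation $\orb_Y\to\orb_Y(-D)|_{D_1}$. Its restriction to the ideal of $D_1$ gives a linear map
$$
\orb_Y(-D_1)|_{D_1}\longrightarrow\orb_Y(-D)|_{D_1}.
$$
This map is nonzero, since at the generic point of $D_1$ the ideal $I$ is generated by $\delta$ of a uniformizer. So $\orb_Y(D_1-D)|_{D_1}$ has a nonzero section. On the other hand, $D_1$ has multiplicity at least $2$ in $D$, and $p$ times each component of $D$ is the pullback of an effective divisor on $\P^n$. Thus $D-D_1$ is ample. As $D_1$ is a projective variety of positive dimension, this is a contradiction.

There are therefore no primes of type (iii). By \eqref{eq:divisors}, or directly from Proposition~\ref{prop:equations} when $\bar g$ is not a $p$th power, $h=\delta w$ generates $I$ at every point above $H$. By \eqref{eq:KL}, $w$ generates $\rho_*\orb_Y$ there. It also does so away from $H$, where $Y_{h,g}$ is \'etale over $\P^n$. Hence $Y=Y_{h,g}$.

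Finally, the displayed relation clearly implies that the orbifolds are isomorphic. Conversely, isomorphic orbifolds have isomorphic triples, so $h'\in k^\times h$. Since $H$ is connected, there is a single $c\in\F_p^\times$ such that $g'/h'^{\,p}-cg/h^p$ vanishes in $H^0(\P^n,\AS)$. By \eqref{eq:leray} and the vanishing of $H^1(\P^n,\Zp)$, this function is $\wp(b)$ for a rational function $b$. The poles of $b$ are bounded by $H$, so $b=a/h$.
\end{proof}

The next example shows that the hypothesis on $n$ is needed, and that the sheaf $\Lambda$ cannot be omitted from Theorem~\ref{thm:global}, even over an algebraically closed field.

\begin{ex}
\label{ex:P2}
Let $p$ be odd and $H\subset\P^2$ a smooth cubic. A connected \'etale double cover of $H$ defines a nonconstant form $\Lambda$ of $\Zp$, with monodromy $\pm1$. The sheaf $M=\Lambda^\vee\otimes_{\F_p}(\orb(pH)/\orb)$ is a line bundle on the scheme $pH$, and each of its global sections defines a triple $(H,\Lambda,f)$.

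Locally write such a section as $g/h^p$. The transition functions of $M$ are $p$th powers, so the forms $dg$ define a section of the rank two bundle $M\otimes\Omega_{\P^2}|_H$. Suppose it is nonzero at a closed point $x$, and choose $a\in k$ with $a^p=g(x)$. As $p\geq3$, the element $g-a^p+h^{p-1}a$ lies in $\m_x\smallsetminus\m_x^2$. So the triple is nondegenerate at $x$.

The sheaf $M$ has a filtration whose quotients are the line bundles $N_j=\Lambda^\vee\otimes\orb(jH)|_H$, of degree $9j$, for $1\leq j\leq p$. The induced filtration of $\m_x^2M$ has quotients $N_p(-2x)$, $N_{p-1}(-x)$ and $N_1,\ldots,N_{p-2}$. All have positive degree on a curve of genus one, so $H^1(\m_x^2M)=0$. Thus $H^0(M)\to M/\m_x^2M$ is surjective, and the vanishing of $dg$ at $x$ imposes two independent conditions. As $H$ is a curve, a general section gives a nondegenerate triple, by Remark~\ref{rem:closed}.

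Its root stack is a regular $p$-orbifold over $\P^2$. The sheaf $\Lambda$ is nonconstant on every nonempty Zariski open subset of $H$, whereas it is constant for a stack of the form $\X_\alpha$. So this orbifold is not a quotient of a scheme by $\Zp$ over any Zariski open set meeting $H$.
\end{ex}


\section{Larger Stabilizers}
\label{sec:pgroups}

Suppose a $p$-group $P$ acts on a regular local ring $B$ that is generated by one element over $B^P$, as happens for curves over an algebraically closed field. Then $B$ is free over each intermediate ring $B^N$, so these rings are all regular. A composition series of $P$ then breaks the cover into steps described by Theorem~\ref{thm:local}. We now show that in higher dimension there may be no regular first step.

We use the following form of the classical generic $P$-extension (cf.~\cite{sal}).

\begin{lem}
\label{lem:generic}
Let $|P|=p^r$. There is a $P$-torsor over $\A^r=\Spec\F_p[F_1,\ldots,F_r]$ with equations
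$$
y_i^p-y_i+d_i(y_1,\ldots,y_{i-1})=F_i\qquad(1\leq i\leq r),
$$
where the $d_i$ are polynomials. It can be chosen so that, for each nonzero homomorphism $\chi:P\to\Zp$, the induced $\Zp$-torsor has class $aF_i+e(F_1,\ldots,F_{i-1})$ for some $i$, some $a\in\F_p^\times$ and some polynomial $e$.
\end{lem}

\begin{proof}
We use induction on $r$. Choose a central subgroup $P_0\cong\Zp$ and such a torsor $T'\to\A^{r-1}$ for $P/P_0$. Since $H^2(\A^{r-1},\Zp)=0$, it lifts to a $P$-torsor $T''$. The scheme $T'$ is the affine space with coordinates $y_1,\ldots,y_{r-1}$, so $T''\to T'$ has an equation $y^p-y=-d_r$. Pull $T''$ back to $\A^r$ and twist it by the $P_0$-torsor $y^p-y=F_r$. This gives the stated equations. If $\chi$ is trivial on $P_0$, the last claim follows by induction. Otherwise the twist adds a nonzero multiple of $F_r$ to a class coming from $\A^{r-1}$.
\end{proof}

\begin{thm}
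\label{thm:pgroups}
Let $|P|=p^r$ with $r\geq2$, let $k$ be algebraically closed of characteristic $p$, and let $A$ be the henselization of $k[t_1,\ldots,t_r]$ at the origin. There is a Galois extension of $K=\Frac A$ with group $P$, unramified outside $t_1=0$, such that the integral closure $B$ of $A$ is regular but $B^N$ is singular for every subgroup $N$ of index $p$.

The map $[\Spec B/P]\to\Spec A$ factors through no regular $p$-orbifold other than $\Spec A$.
\end{thm}

\begin{proof}
Put $g_1=t_1t_2+t_1^{p+1}$ and $g_i=t_1t_i$ for $i\geq2$. The Jacobian matrix $M$ of $\mathbf g=(g_1,\ldots,g_r)$ has determinant $\Delta=t_1^{p+r-1}$. Let $h_i=t_1^{n_i}$, where $n_1$ is large and each $n_i$ is large compared with its predecessors. Pull back the torsor of Lemma~\ref{lem:generic} along $F_i=g_i/h_i^p$, and call the resulting $K$-algebra $L$.

{\it The quotients of degree $p$.} Each has class $g/h_i^p$ for some $i$. By the choice of the $n_i$, we have $g\in A$ and $g\equiv at_1t_j\pmod{t_1^2}$, where $j=\max(i,2)$ and $a\neq0$. Its equation $w^p-h_i^{p-1}w=g$ can be written
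$$
w^p=t_1u,\qquad u\equiv at_j\pmod{t_1}.
$$
Here $w,t_1,u$ are part of a regular system of parameters of $A[w]_{(\m,w)}$. So this hypersurface is a singular normal domain. In particular every $\Zp$-quotient of the torsor is nontrivial. Every proper subgroup of $P$ lies in a normal subgroup of index $p$, so $L$ is a field. The hypersurfaces just found are the rings $B^N$.

{\it Regularity of $B$.} As in Proposition~\ref{prop:equations}, we use a Newton substitution. We look for solutions of the form $y_i=g_i(Z)/h_i$, with $Z=(Z_1,\ldots,Z_r)$. The equations of $L$ become $\mathbf g(Z^p)-\mathbf g(t)=\mathbf b(Z)$, where
$$
b_i(Z)=h_i^{p-1}g_i(Z)-h_i^p\,d_i\big(g_1(Z)/h_1,\ldots,g_{i-1}(Z)/h_{i-1}\big).
$$
By the choice of the $n_i$, we have $b_i\in t_1\Delta^2A[Z]$. For $E=(E_1,\ldots,E_r)$, write
$$
\mathbf g(t+\Delta E)-\mathbf g(t)=\Delta ME+\Delta^2\mathbf S(E),
$$
with the entries of $\mathbf S$ in $(E)^2A[E]$. Let $C$ be the quotient of $A[Z,E]_{(\m,Z,E)}$ by the $2r$ equations
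$$
Z_i^p=t_i+\Delta E_i,\qquad E+\operatorname{adj}(M)\big(\mathbf S(E)-\mathbf b(Z)/\Delta^2\big)=0.
$$
Their linear parts span the same space as the $t_i$ and $E_i$, so $C$ is regular of dimension $r$. Its closed fibre is $k[Z]/(Z_1^p,\ldots,Z_r^p)$. As $A$ is henselian, $C$ is finite over $A$, and hence free of rank $p^r$. Multiplying the second group of equations by $\Delta M$ shows that $\mathbf g(Z^p)-\mathbf g(t)=\mathbf b(Z)$ holds in $C$. We obtain a $K$-algebra map $L\to\Frac C$, which is an isomorphism by degrees. Thus $B=C$ is regular.

Finally, a regular $p$-orbifold over $\Spec A$ other than $\Spec A$ has the form $[\Spec B'/(\Zp)]$, with $B'$ a regular local ring of degree $p$ over $A$. Since $B$ is strictly henselian, a map from $\Spec B$ to this stack over $A$ lifts to an embedding of $A$-algebras $B'\to B$. Then $B'=B^N$ for some $N$ of index $p$, which is impossible.
\end{proof}


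\section{Future Directions}
\label{sec:future}

Our classification assumes that the coarse space is regular, which is automatic only in dimension one, and it does not cover stabilizers of order greater than $p$. By Theorem~\ref{thm:pgroups}, a criterion for such stabilizers cannot proceed through one regular cover of degree $p$ at a time. In those examples, regularity comes from the Jacobian of all the functions $g_i$ together.

\begin{question}
Is there a condition on the differential of a Witt vector, generalizing Theorem~\ref{thm:local}(c), that characterizes the regular Artin--Schreier--Witt root stacks in higher dimension?
\end{question}

The proof of Theorem~\ref{thm:local} relies on the identity $W(Z)^p=G(Z^p)$, so it is confined to characteristic $p$.

\begin{question}
Is there a similar normal form for the regular $\Zp$-covers of a regular local ring of mixed characteristic?
\end{question}


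\end{document}
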